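# A Dichotomy for Abductive Reasoning Modulo Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when abductive reasoning remains effective if hypotheses are not confined to a finite set of terms declared in advance. Consider a decidable theory with quantifier elimination, extended by free function symbols. We prove that a finite representation of all the implicates of a ground formula is computable exactly when the sizes of the finite definable sets of the theory have computable bounds. When no bounds exist, it is undecidable whether a ground formula has even one non-tautological implicate. Linear and non-linear real arithmetic are on the first side, with exponential bounds, and integer arithmetic is on the second. We also prove undecidability for the theory of arrays and for Maher's joint constraint abduction over finite trees.

## 1 Introduction

When a verification condition cannot be proved, one would like to know which additional hypothesis would make it provable. Such a hypothesis should be consistent, and should mention only symbols that the user controls, called *abducible*. Its negation is a consequence, or *implicate*, of the negated condition.

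Echenim and Peltier (2014) gave a Superposition calculus that generates all the ground implicates built on a finite set of abducible terms. They point out three restrictions. Built-in theories such as arithmetic are not handled, the abducible terms must be listed beforehand, and implicates cannot contain quantifiers. They note that completeness survives an infinite set of terms while termination does not, and they suggest recovering termination by selecting the relevant terms. We determine when this is possible, with the three restrictions lifted at once.

The answer depends on the theory. Consider the condition
$$0\le e\wedge e\le n\ \Rightarrow\ f(e)\simeq 0,$$
where $f$ and $n$ are abducible and $e$ is not. Over the reals, two explanations account for all the others: $n<0$, and $n\simeq0\wedge f(0)\simeq0$. Over the integers, each $k$ gives a new one:
$$n\simeq k\wedge f(0)\simeq0\wedge\dots\wedge f(k)\simeq0.$$
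The difference is that integer intervals can be finite and arbitrarily large. We show that this is the only obstacle, apart from the computability of the bounds, and that it always causes undecidability.

Our results are the following.

- For a decidable theory with quantifier elimination, three properties are equivalent: its finite definable sets have computable bounds, finite bases of implicates are computable, and the existence of an explanation is decidable (Theorem 16).
- With free function symbols, the existence of an explanation is NEXPTIME-complete for linear real arithmetic, in EXPSPACE for non-linear real arithmetic, and undecidable for integer arithmetic (Theorems 15 and 20).
- It is undecidable for arrays, the motivating theory of Echenim and Peltier, even if all the free symbols are constants (Theorem 21).
- Joint constraint abduction over finite trees is undecidable exactly when some constructor has two or more arguments (Theorem 22).

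### Related Work

Implicate generation for finite sets of abducible terms or literals was developed further by Echenim, Peltier and Tourret (2017) and by Echenim, Peltier and Sellami (2018). Dillig et al. (2012) and Sofronie-Stokkermans (2018) obtain explanations by quantifier elimination. Reynolds et al. (2020) enumerate candidates from a grammar, and cannot in general report that none exists. Hajdu et al. (2026) prove a Superposition calculus complete for synthesis, assuming that a solution exists. The undecidability results of Caulfield et al. (2015) concern synthesis constrained by a grammar, whereas we restrict only the signature.

A finite ground basis of implicates is a *uniform interpolant*. Gulwani and Musuvathi (2008) compute these for free functions and linear real arithmetic. Calvanese et al. (2021, 2022) relate them to model completions and give a combination method for convex theories. They also show, with essentially the integer example above, that uniform interpolants may fail to exist without convexity.

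The closest earlier result comes from model theory. Winkler (1975) showed that bounds on finite definable sets govern the existence of a model companion after free symbols are added; see also Kruckman and Ramsey (2018), and Jeřábek (2020) for the empty theory. Part (a) of Theorem 16, on the mere existence of finite bases, is essentially his theorem, and Lemma 8 is a form of the combinatorial step behind it. We do not claim these as new. Our contributions are the algorithmic equivalence, the undecidability results and the complexity bounds.

Joint constraint abduction was introduced by Maher (2005) and is used for type inference with generalized algebraic data types (Stafiniak 2015). To our knowledge, its decidability has remained open. Our proof borrows from Degtyarev and Voronkov (1996) the idea of expressing substitution by an implication between equations.

### Organization of the Paper

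Section 2 fixes the definitions. Section 3 shows that a refutation needs only boundedly many function values, and Section 4 derives a complete procedure. Section 5 proves the converse and the dichotomy. Section 6 treats ground implicates and complexity, and Section 7 treats arrays and trees. Two technical proofs are in the appendices.

## 2 Preliminaries

### 2.1 Basic Definitions

We use many-sorted first-order logic with equality. We fix a satisfiable theory $T$ over a recursive signature $\Sigma$. One sort has exactly two elements, the Booleans; it can be added to any theory. Function symbols outside $\Sigma$, including constants, are *free*. Free predicates are free functions with Boolean values.

An *interpretation* is a model of $T$ together with arbitrary total functions for the free symbols. Satisfiability, tautology and $\models$ refer to interpretations. A formula is *ground* if it has no variables. The variables of a clause are universally quantified.

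Until the end of Section 6 we make the following assumption.

**Assumption 1.** $T$ is decidable and admits quantifier elimination.

The elimination is then effective, since one can search for an equivalent quantifier-free formula. Any decidable theory meets the assumption once its formulæ are admitted as atoms.

### 2.2 Abducible Symbols and Implicates

Let $\mathcal A$ be a finite set of free symbols, the *abducible* ones. The other free symbols are *hidden*.

**Definition 2.** A *hypothesis* is a sentence $\exists\bar y\,(l_1\wedge\dots\wedge l_r)$ whose literals are built on $\Sigma\cup\mathcal A$. For ground formulæ $\varphi$ and $\psi$, a hypothesis $H$ is an *explanation* of $(\varphi,\psi)$ if $\varphi\wedge H$ is satisfiable and $\varphi\wedge H\models\psi$.

An *implicate* of a ground formula $\chi$ is a clause $C$ over $\Sigma\cup\mathcal A$ such that $\chi\models C$. A *basis* of $\chi$ is a set of implicates that entails every implicate of $\chi$.

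Hypotheses and clauses are negations of each other. The explanations of $(\varphi,\psi)$ are the negated implicates of $\varphi\wedge\neg\psi$ that are consistent with $\varphi$. In the decision problems below, $\mathcal A$ is part of the input.

### 2.3 Uniform Finiteness

For a $\Sigma$-formula $\theta(x,\bar y)$, a model $M$ of $T$ and a tuple $\bar b$, the set $\{d \mid M\models\theta(d,\bar b)\}$ is a *fiber* of $\theta$.

**Definition 3.** $T$ is *uniformly finite* if for every $\theta$ there is a number $N$ such that every finite fiber of $\theta$, in every model, has at most $N$ elements. It is *effectively* uniformly finite if such an $N$ is computable from $\theta$.

The same property then holds for fibers consisting of tuples, by bounding each projection. An element is *algebraic* over $\bar b$ if it belongs to a finite fiber with parameters $\bar b$.

**Example 4.** Linear real arithmetic (LRA) and the theory of real closed fields (RCF) are effectively uniformly finite. Indeed, after quantifier elimination, a finite fiber consists of roots of non-zero polynomials occurring in the formula. The theory of an infinite set and the theory of any finite structure are effectively uniformly finite as well. Presburger arithmetic and integer difference logic are not uniformly finite, because of the formula $0\le x\wedge x\le y$.

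## 3 Refuting Tables

### 3.1 Flat Forms

Let $\chi$ be a ground formula and let $\bar a$ list its abducible constants. Consider the subterms $f(t_1,\dots,t_n)$ of $\chi$ whose head is free and is not an abducible constant. For each of them, introduce variables $\bar u=u_1,\dots,u_n$ for the arguments and a variable $v$ for the value. Let $\bar e$ list all these variables. Write $E'$ for an expression $E$ in which the outermost such subterms are replaced by their value variables.

The *flat form* $\xi(\bar e,\bar a)$ of $\chi$ is the conjunction of:

- the formula $\chi'$;
- all the equations $u_i\simeq t_i'$;
- the formulæ $\bar u\simeq\bar u^*\Rightarrow v\simeq v^*$, for any two of these subterms with the same head, where $\bar u,v$ and $\bar u^*,v^*$ are their variables.

This is Ackermann's reduction. We number the subterms with an abducible head from $1$ to $m$, and write $f_k,\bar u_k,v_k$ for the head and variables of the $k$-th one. A *solution* in an interpretation $I$ is an assignment $s$ to $\bar e$ that satisfies $\xi$ in $I$.

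**Definition 5.** A *table* of $I$ is a finite set $\tau$ of pairs $(f,\bar d)$, where $f\in\mathcal A$ is not a constant and $\bar d$ is a tuple of arguments for $f$. A solution $s$ is *compatible* with $\tau$ if, for every $k$,
$$(f_k,s(\bar u_k))\in\tau\quad\text{implies}\quad s(v_k)=f_k^I(s(\bar u_k)).$$
The table *refutes* $\chi$ if no solution is compatible with it.

**Proposition 6.** A table $\tau$ of $I$ refutes $\chi$ iff $\chi$ is false in every interpretation that agrees with $I$ on $\Sigma$, on the abducible constants and on the pairs in $\tau$.

*Proof.* If such an interpretation satisfies $\chi$, the values that it gives to the subterms form a compatible solution.

Conversely, let $s$ be a compatible solution. For each subterm of the flat form, with head $f$ and variables $\bar u,v$, prescribe $f(s(\bar u))=s(v)$. These prescriptions agree with each other by the last conjuncts of $\xi$, and with $\tau$ by compatibility. Hence they extend to an interpretation of the required kind. By induction on terms, each subterm takes the value of its variable, so $\chi$ is true. ∎

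With the empty table, this shows that $\chi$ is satisfiable iff $\xi$ is. Satisfiability of ground and existential sentences is therefore decidable.

### 3.2 Blocking Sets

**Definition 7.** Let $X$ be a set of assignments to $\bar e$, and let $(\bar u_k)_{k\in J}$ be finitely many tuples of variables from $\bar e$. A set $P$ of pairs $(k,\bar d)$ with $k\in J$ *blocks* $X$ on $J$ if every $s\in X$ has $(k,s(\bar u_k))\in P$ for some $k\in J$.

**Lemma 8.** Assume that $T$ is uniformly finite. For every $\Sigma$-formula $\zeta(\bar e,\bar z)$ and every family $(\bar u_k)_{k\in J}$, there is a number $N$ with the following property. Let $X$ be defined by $\zeta(\bar e,\bar b)$ in a model of $T$. If a finite set blocks $X$ on $J$, then so does a set of at most $N$ pairs whose tuples consist of elements algebraic over $\bar b$.

If $T$ is effectively uniformly finite, then $N$ is computable.

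*Proof.* See Appendix A. ∎

For $K\subseteq[1,m]$, apply Lemma 8 with $J=[1,m]\setminus K$ to the formula
$$\xi\wedge\bigwedge_{k\in K}(\bar u_k\simeq\bar z_k\wedge v_k\simeq z'_k),$$
where $\bar a$, the $\bar z_k$ and the $z'_k$ are parameters. Let $N$ be the largest bound obtained, and let $B=(N+1)^m$.

**Lemma 9.** Assume that $T$ is uniformly finite. If some table of $I$ refutes $\chi$, then a table of $I$ with at most $B$ pairs refutes $\chi$.

*Proof.* Let $\tau$ refute $\chi$. We build a tree whose nodes are maps $\beta$ that assign a tuple of arguments for $f_k$ to each $k$ in some set $K\subseteq[1,m]$. The root is the empty map. Let $X_\beta$ be the set of solutions $s$ such that
$$s(\bar u_k)=\beta(k)\quad\text{and}\quad s(v_k)=f^I_k(\beta(k))\qquad\text{for all }k\in K.$$

Every $s\in X_\beta$ violates compatibility with $\tau$ at some index $k$, and this index cannot be in $K$. Hence the finite set $\{(k,\bar d)\mid k\notin K,\ (f_k,\bar d)\in\tau\}$ blocks $X_\beta$ on $[1,m]\setminus K$. By Lemma 8, so does a set $P_\beta$ of at most $N$ pairs. The children of $\beta$ are the maps $\beta\cup\{k\mapsto\bar d\}$ for $(k,\bar d)\in P_\beta$.

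Let $\tau'$ consist of the pairs $(f_k,\bar d)$ such that $(k,\bar d)$ belongs to some $P_\beta$. The tree has depth at most $m$, so $|\tau'|\le N+\dots+N^m\le B$.

Suppose that a solution $s$ is compatible with $\tau'$. It belongs to $X_\emptyset$. Whenever $s\in X_\beta$, some pair $(k,s(\bar u_k))$ is in $P_\beta$, and compatibility places $s$ in the set attached to the corresponding child. This yields an infinite branch, which is impossible. ∎

## 4 Deductive Completeness

We now express by one sentence that a small refuting table exists. For each abducible non-constant symbol $f$ of $\chi$ and each $j\in[1,B]$, take fresh variables $\bar y_{f,j}$ and $w_{f,j}$. Let $\rho$ be a quantifier-free equivalent of
$$\forall\bar e\,\Big(\xi\Rightarrow\bigvee_{k\le m}\ \bigvee_{j\le B}\big(\bar u_k\simeq\bar y_{f_k,j}\wedge v_k\not\simeq w_{f_k,j}\big)\Big).\tag{1}$$
Let $W_\chi$ be obtained from $\rho$ by replacing each $w_{f,j}$ with $f(\bar y_{f,j})$ and quantifying the remaining variables existentially.

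If $I\models W_\chi$, then some table of $I$ refutes $\chi$. Conversely, if a table with at most $B$ pairs refutes $\chi$, then $I\models W_\chi$. Indeed, symbols absent from $\chi$ can be discarded, and adding pairs to a table preserves refutation.

**Theorem 10.** If $T$ is uniformly finite, the clausal form of $\neg W_\chi$ is a finite basis of $\chi$. If $T$ is effectively uniformly finite, this basis is computable.

*Proof.* By Proposition 6, $\chi$ is false in every model of $W_\chi$. Thus the clauses of the universal sentence $\neg W_\chi$ are implicates.

Let $C$ be any implicate, and let $I$ be a model of the hypothesis $\neg C$. Choose witnesses for its variables. Let $\tau$ record the applications of abducible non-constant symbols that are evaluated in $\neg C$ under these witnesses. Any interpretation that agrees with $I$ on $\Sigma$, on the abducible constants and on $\tau$ satisfies $\neg C$, hence falsifies $\chi$. So $\tau$ refutes $\chi$ by Proposition 6, and $I\models W_\chi$ by Lemma 9. Therefore $\neg W_\chi\models C$.

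Once $N$ is known, every step of the construction is effective. ∎

**Proposition 11.** Let $\mathcal B$ be a basis of $\varphi\wedge\neg\psi$. Then $(\varphi,\psi)$ has an explanation iff $\varphi\wedge\neg C$ is satisfiable for some $C\in\mathcal B$.

*Proof.* Any such $\neg C$ is an explanation. Conversely, let $H$ be an explanation. A model of $\varphi\wedge H$ falsifies the implicate $\neg H$, so it falsifies some $C\in\mathcal B$. ∎

**Example 12.** In RCF, let $\chi$ be $e\cdot e\simeq n\wedge f(e)\not\simeq0$, with $\mathcal A=\{f,n\}$. The argument of $f$ takes at most two values among the solutions, so $N=2$ suffices. Up to equivalence, the basis consists of the clauses
$$n\ge0\qquad\text{and}\qquad y\cdot y\not\simeq n\vee f(y)\not\simeq0\vee f(-y)\not\simeq0.$$

## 5 Termination

We now show that the condition of Theorem 10 cannot be weakened. The first lemma says that a hypothesis can control a free predicate on a fiber only by naming all its elements.

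**Lemma 13.** Let $\theta(x,\bar y)$ be a quantifier-free $\Sigma$-formula, $\bar b$ abducible constants, $e$ a hidden constant and $p_1,\dots,p_q$ abducible predicates. Let $\varphi$ be a ground formula containing neither $e$ nor any $p_i$. Let $H$ be a hypothesis with $\ell$ occurrences of the $p_i$, such that
$$\varphi\wedge H\models\theta(e,\bar b)\Rightarrow p_1(e)\vee\dots\vee p_q(e).$$
Then in every model of $\varphi\wedge H$, the fiber of $\theta$ at $\bar b$ has at most $\ell$ elements.

*Proof.* Fix a model and witnesses for $H$. If the fiber has more than $\ell$ elements, it contains an element $d$ at which no occurrence of a $p_i$ in $H$ is evaluated. Make every $p_i$ false at $d$, and interpret $e$ as $d$. Then $\varphi\wedge H$ is still true and the implication is false, a contradiction. ∎

A *tile set* is a finite set $\Delta$ with two relations $R_1,R_2\subseteq\Delta^2$. It is *periodic* if, for some $n\geq1$, the torus $(\mathbb Z/n\mathbb Z)^2$ can be labelled by $\Delta$ so that horizontally consecutive labels are in $R_1$ and vertically consecutive labels are in $R_2$. Periodicity is undecidable (Gurevich and Koryakov 1972).

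Take unary functions $h_1,h_2$ and unary predicates $p_t$ for $t\in\Delta$. Given a formula $F(x)$, let $\mathrm{Loc}(x)$ be the conjunction of:

- $F(h_1(x))$, $F(h_2(x))$ and $h_1(h_2(x))\simeq h_2(h_1(x))$;
- a formula stating that exactly one of the atoms $p_t(x)$ holds;
- $\neg p_t(x)\vee\neg p_{t'}(h_i(x))$, for $i\in\{1,2\}$ and $(t,t')\notin R_i$.

We identify $F$ with the set that it defines.

**Lemma 14.** If $F$ is finite and non-empty and $\mathrm{Loc}$ holds on $F$, then $\Delta$ is periodic. Conversely, if $\Delta$ is periodic, then on every sufficiently large finite set $F$ one can define $h_1,h_2$ and the $p_t$ so that $\mathrm{Loc}$ holds on $F$.

*Proof.* The maps $h_1,h_2$ send $F$ to itself and commute on it. As $F$ is finite, there are $r$ and $n\ge1$ such that $h_i^{r+n}=h_i^r$ on $F$ for $i=1,2$. Pick $d\in F$ and label the cell $(i,j)$ with the tile of $h_1^{r+i}h_2^{r+j}(d)$. This tiles the torus of side $n$.

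Conversely, take a tiled torus, a surjection $\pi$ from $F$ onto it, and a right inverse $\iota$ of $\pi$. Give $d$ the tile of $\pi(d)$, and let
$$h_1(d)=\iota(\pi(d)+(1,0)),\qquad h_2(d)=\iota(\pi(d)+(0,1)).$$
Then $\mathrm{Loc}$ holds on $F$. ∎

**Theorem 15.** Assume that $T$ is not uniformly finite. Then it is undecidable whether a ground formula has:

1. a non-tautological implicate;
2. a non-tautological ground implicate;
3. a finite basis.

This holds even if all free symbols have arity at most one and the only hidden symbol is a constant.

*Proof.* Fix a formula $\theta(x,\bar y)$ with arbitrarily large finite fibers. We may take it quantifier-free. Given $\Delta$, let $F(x)$ be $\theta(x,\bar b)$ and define
$$\Theta\ =\ F(c)\wedge\big(F(e)\Rightarrow\mathrm{Loc}(e)\big),\qquad\chi_\Delta=\neg\Theta.\tag{2}$$
The constant $e$ is hidden. The abducible symbols are $\bar b,c,h_1,h_2$, the $p_t$, and one more unary function $g$. The non-tautological implicates of $\chi_\Delta$ are the negations of the satisfiable hypotheses that entail $\Theta$.

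Suppose that such a hypothesis exists, and take a model of it. By Lemma 13, $F$ is finite. Since $e$ does not occur in the hypothesis, $\Theta$ holds for every value of $e$. So $\Delta$ is periodic by Lemma 14. Consequently, if $\Delta$ is not periodic, all implicates are tautologies and the empty set is a basis.

Suppose now that $\Delta$ is periodic. Take a model with a sufficiently large finite fiber $F=\{d_0,\dots,d_{n-1}\}$, and interpret $h_1,h_2$ and the $p_t$ as in Lemma 14. Interpret $c$ and $g$ so that the term $c_i=g^i(c)$ denotes $d_i$. Call this interpretation $I$. Consider the conjunction of:

- a quantifier-free equivalent of $\forall x\,\big(F(x)\Leftrightarrow\bigvee_i x\simeq c_i\big)$;
- the literals of the forms $h_1(c_i)\simeq c_j$, $h_2(c_i)\simeq c_j$, $p_t(c_i)$ and $\neg p_t(c_i)$ that are true in $I$.

This ground formula is true in $I$ and entails $\Theta$. Some conjunction $H$ in its disjunctive normal form is true in $I$, and $\neg H$ is a non-tautological ground implicate.

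It remains to show that there is no finite basis $\mathcal B$ in this case. Let $\ell$ bound the number of occurrences of the $p_t$ in each clause of $\mathcal B$, and perform the construction above with $n>\ell$. Since $I$ falsifies the implicate $\neg H$, it falsifies some $C\in\mathcal B$. The hypothesis $\neg C$ entails $\Theta$, so Lemma 13 gives $n\le\ell$, a contradiction.

Thus properties 1 and 2 hold iff $\Delta$ is periodic, and property 3 holds iff it is not. ∎

**Theorem 16.** Let $T$ be a decidable theory with quantifier elimination.

(a) Every ground formula has a finite basis, for every choice of abducible symbols, iff $T$ is uniformly finite.

(b) The following are equivalent.

1. $T$ is effectively uniformly finite.
2. A finite basis can be computed for every ground formula and every choice of abducible symbols.
3. It is decidable whether a pair of ground formulæ has an explanation.

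*Proof.* Part (a) follows from Theorem 10 and from the proof of Theorem 15, applied to any periodic tile set. In part (b), Theorem 10 gives $1\Rightarrow2$, and Proposition 11 gives $2\Rightarrow3$.

Assume 3. A formula $\chi$ has a non-tautological implicate iff $(\top,\neg\chi)$ has an explanation. So $T$ is uniformly finite by Theorem 15, and it remains to compute the bounds. Given a quantifier-free $\theta$ and a number $N$, let $\mathcal A$ consist of $\bar b$ and a unary predicate $p$, and let
$$\varphi_N=\bigwedge_{i=0}^N\theta(c_i,\bar b)\wedge\bigwedge_{i<j}c_i\not\simeq c_j,\qquad\psi=\big(\theta(e,\bar b)\Rightarrow p(e)\big).$$

If $(\varphi_N,\psi)$ has an explanation, then by Lemma 13 some fiber is finite and has more than $N$ elements. Conversely, suppose that a finite fiber has $n>N$ elements. The sentence
$$\exists y_1\dots y_n\,\Big(\forall x\,\big(\theta(x,\bar b)\Rightarrow\bigvee_i x\simeq y_i\big)\wedge\bigwedge_i p(y_i)\Big)$$
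is consistent with $\varphi_N$ and entails $\psi$. After elimination of the inner quantifier, one of its disjuncts is an explanation.

We therefore increase $N$ until $(\varphi_N,\psi)$ has no explanation. This search terminates and returns a bound for $\theta$. ∎

**Remark 17.** When $T$ is not uniformly finite, no computable function of the input bounds the size of a smallest explanation, even with $\varphi=\top$. Otherwise one could decide property 1 of Theorem 15, since the constructions use finitely many free symbols and a bound $\ell$ on the hypothesis bounds the fiber, hence the torus. In particular, no computable selection of finitely many abducible terms is complete for integer arithmetic with free functions.

## 6 Refinements

### 6.1 Ground Implicates

We say that $T$ *names algebraic elements* if, in every model, each element algebraic over a tuple is the value of a $\Sigma$-term at that tuple. This holds for the theory of an infinite set and for LRA with rational coefficients. It also holds for RCF once symbols are added for the $i$-th real root of a polynomial of degree $d$.

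**Corollary 18.** If $T$ is uniformly finite and names algebraic elements, every ground formula has a finite basis of ground clauses. This basis is computable if $T$ is effectively uniformly finite.

*Proof.* In the proof of Lemma 9, the elements occurring in $P_\beta$ are algebraic over $\bar a$, the tuples $\beta(k)$ and the values $f_k^I(\beta(k))$. By induction on the depth, they are values of ground terms over $\Sigma\cup\mathcal A$.

For a finite set $G$ of ground terms $f(\bar t)$ over $\Sigma\cup\mathcal A$, with $f$ abducible, let $W_G$ state that the corresponding table refutes $\chi$. It is obtained as in (1), and it is ground. We have just seen that every model of $W_\chi$ satisfies some $W_G$. These formulæ become weaker as $G$ grows, so by compactness $W_\chi\models W_G$ for a single $G$.

The clauses of $\neg W_G$ are implicates and entail $\neg W_\chi$, so they form a basis. The entailment $W_\chi\models W_G$ is decidable, so $G$ can be found by search. ∎

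Thus the static selection of abducible terms suggested by Echenim and Peltier is possible in these theories. No convexity is required.

### 6.2 Complexity for Real Arithmetic

**Lemma 19.** For LRA and RCF, the bounds $N$ and $B$ of Lemma 9 can be taken at most $2^{|\chi|^{O(1)}}$.

*Proof.* See Appendix B. ∎

**Theorem 20.** The existence of an explanation is NEXPTIME-complete for LRA. It is NEXPTIME-hard and in EXPSPACE for RCF.

*Proof.* By Theorem 10 and Proposition 11, we must test the satisfiability of $\varphi\wedge W_\chi$, where $\chi=\varphi\wedge\neg\psi$. By Lemma 19, formula (1) has exponential length $L$. It has only polynomially many quantified variables, say $n$. Boolean variables are removed by case analysis, or coded by $0$ and $1$.

In LRA, a block of $n$ quantifiers can be eliminated in time $L^{O(n)}$ (Weispfenning 1988). So $W_\chi$ is computable in exponential time. The flat form of $\varphi\wedge W_\chi$ is a quantifier-free linear formula, and satisfiability of such formulæ is in NP. This gives the NEXPTIME bound.

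In RCF, we keep the universal block of (1). The free symbols are applied only to terms without variables of this block. Flattening therefore gives an $\exists\forall$ sentence of exponential length over the reals. Sentences with a fixed number of quantifier blocks are decidable in polynomial space (Renegar 1992), which gives the EXPSPACE bound.

For hardness, we use dependency quantified Boolean formulæ. Given a propositional formula $\mu(\bar x,y_1,\dots,y_r)$ and subtuples $\bar x_i$ of $\bar x$, it is NEXPTIME-complete to decide whether there are functions $y_i(\bar x_i)$ making $\mu$ valid (Peterson, Reif and Azhar 2001). Take hidden constants $\bar e$ corresponding to $\bar x$, and abducible predicates $p_i$. Let $\varphi=\top$ and
$$\psi\ =\ \bigwedge_j(e_j\simeq0\vee e_j\simeq1)\ \Rightarrow\ \mu[\,x_j:=(e_j\simeq1),\ y_i:=p_i(\bar e_i)\,].$$
If suitable functions exist, listing their values gives an explanation. Conversely, a model of an explanation satisfies $\psi$ for all values of $\bar e$, so its predicates $p_i$ are suitable functions. ∎

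## 7 Arrays and Finite Trees

Assumption 1 is not used in this section.

### 7.1 Arrays

We consider arrays whose elements are themselves indices, with the axioms
$$\mathrm{select}(\mathrm{store}(x,i,d),i)\simeq d,\qquad i\simeq j\vee\mathrm{select}(\mathrm{store}(x,i,d),j)\simeq\mathrm{select}(x,j).$$
We write $x[i]$ for $\mathrm{select}(x,i)$.

**Theorem 21.** In the theory of arrays, with or without extensionality, it is undecidable whether a ground formula has a non-tautological implicate. The same holds for ground implicates. Both statements hold when all the free symbols are constants.

*Proof.* We use formula (2) again. Now $a,a',g,h_1,h_2$ and the $p_t$ are array constants, and $c,o,e$ are index constants. Only $e$ is hidden. We read $h_i(x)$ as $h_i[x]$, the atom $p_t(x)$ as $p_t[x]\simeq o$, and $F(x)$ as $a[x]\not\simeq a'[x]$.

Suppose that $\Delta$ is periodic. Use Lemma 14 to define $h_1,h_2$ and the tiles on a set $\{0,\dots,n-1\}$. Let $c_0=c$ and $c_{i+1}=g[c_i]$. Let $H$ be the conjunction of:

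- $a'\simeq\mathrm{store}(\cdots\mathrm{store}(a,c_0,o)\cdots,c_{n-1},o)$;
- $a[c_i]\not\simeq o$ for all $i<n$;
- the literals giving $h_1[c_i]$, $h_2[c_i]$ and the truth value of $p_t[c_i]\simeq o$, according to this structure.

This ground hypothesis has a model in which the indices are the natural numbers, the arrays are all functions, $c_i=i$ and $o=n$. By the two axioms, it entails that $F$ consists exactly of the values of the $c_i$. Hence it entails $\Theta$.

Conversely, let $H$ be a hypothesis that entails $\Theta$, and let $I$ be a model of $H$. Call two arrays *linked* if they are related by the least equivalence containing all the pairs $(x,\mathrm{store}(x,i,d))$. Linked arrays differ at finitely many indices. So if $a$ and $a'$ are linked, then $F$ is finite and $\Delta$ is periodic by Lemma 14.

Suppose that they are not linked. Since $F(c)$ holds, there is an index $d_0\ne o$. Add a new index $*$. To each array $x$ of $I$, associate the function $\hat x$ that maps an old index $i$ to $x[i]$, and maps $*$ to $d_0$ if $x$ is linked to $a$ and to $*$ otherwise. We embed $I$ in a model $J$ over the enlarged set of indices.

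- With extensionality, the arrays of $J$ are all the functions on this set, with the usual operations. The embedding is $x\mapsto\hat x$.
- Without extensionality, the arrays of $J$ are the pairs of such a function and an array of $I$. The operation $\mathrm{select}$ reads the first component. The operation $\mathrm{store}$ updates the first component, and also updates the second as in $I$ when neither of its index arguments is $*$. The embedding is $x\mapsto(\hat x,x)$.

In both cases the map is injective. It commutes with $\mathrm{store}$ because linked arrays receive the same value at $*$. So $J$ satisfies the existential sentence $H$.

Interpret $e$ as $*$. Then $F(e)$ holds, whereas $p_t[e]\in\{d_0,*\}$ differs from $o$ for every $t$. Thus $\Theta$ is false in $J$, a contradiction. ∎

### 7.2 Joint Abduction over Finite Trees

Let $\mathcal F$ be a finite signature containing a constant $c$, interpreted in the algebra of its ground terms. An instance of *joint constraint abduction* (Maher 2005) is a finite set of implications $B_i\Rightarrow C_i$ between conjunctions of equations with variables. An *answer* is a conjunction of equations $H$ such that, for every $i$, the formula $H\wedge B_i$ is satisfiable and entails $C_i$. One explanation must therefore be plausible in several scenarios at once.

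Suppose that there are at least two ground terms; otherwise the problem is trivial. Two distinct terms then have distinct values under some ground substitution. Passing to a most general unifier of $H$, we see that an answer amounts to a substitution $\sigma$ with the following property:

> for every $i$, the system $B_i\sigma$ is unifiable, and its most general unifier also unifies $C_i\sigma$.

**Theorem 22.** Joint constraint abduction over $\mathcal F$ is undecidable if $\mathcal F$ contains a symbol of arity at least two. Otherwise it is in PSPACE.

*Proof.* Let $f$ have arity at least two, and write $\langle s,t\rangle$ for $f(s,t,c,\dots,c)$.

We reduce from second-order unification over a binary symbol $g$ and two constants $a,b$, which is undecidable (Goldfarb 1981). By naming subterms, we may assume that every equation has the form $s\simeq t$ or $X(s_1,\dots,s_n)\simeq t$, where $s$, $t$ and the $s_i$ are first-order terms. By padding with the argument $a$, we may assume that all the second-order variables have the same arity $n$. A solution assigns ground terms to the first-order variables, and terms with holes $\square_1,\dots,\square_n$ to the second-order ones.

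Our instance uses the first-order variables, a variable $x_X$ for each $X$, and a set of variables $P=\{k_a,k_b,w_1,\dots,w_n\}$. Let $s^\circ$ be obtained from $s$ by replacing $a,b,\square_i$ with $k_a,k_b,w_i$, and $g(\cdot,\cdot)$ with $\langle\cdot,\cdot\rangle$. Choose pairwise distinct ground terms $r_p$ for $p\in P$, and a term $Z$ whose variables are exactly the first-order variables. The implications are:

1. $\bigwedge_{p\in P}p\simeq c\ \Rightarrow\ \top$;
2. $k_a\simeq\langle r_{k_a},c\rangle\wedge k_b\simeq\langle r_{k_b},c\rangle\wedge\bigwedge_i w_i\simeq\langle r_{w_i},Z\rangle\ \Rightarrow\ \top$;
3. $\top\Rightarrow s^\circ\simeq t^\circ$, for each equation $s\simeq t$;
4. $\bigwedge_i w_i\simeq s_i^\circ\ \Rightarrow\ x_X\simeq t^\circ$, for each equation $X(s_1,\dots,s_n)\simeq t$.

Given a solution of the unification problem, let $\sigma$ fix the variables in $P$ and map the other variables to the translations of their values. No $w_i$ occurs in $Z\sigma$ or in any $s_j^\circ\sigma$, so all the premises are unifiable. The conclusions follow from the original equations. Thus $\sigma$ is an answer.

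Conversely, let $\sigma$ be an answer. For $p\in P$, the term $p\sigma$ is unifiable with $c$ by implication 1, and with a term headed by $f$ by implication 2. So it is a variable. These variables are pairwise distinct because the $r_p$ are. By the occurs check in implication 2, no $w_i\sigma$ occurs in $Z\sigma$, and hence none occurs in $s_j^\circ\sigma$ or $t^\circ\sigma$. The most general unifier of the premise of implication 4 therefore maps each $w_i\sigma$ to $s_i^\circ\sigma$, and we obtain
$$(x_X\sigma)[\,w_1\sigma:=s_1^\circ\sigma,\ \dots,\ w_n\sigma:=s_n^\circ\sigma\,]=t^\circ\sigma.\tag{3}$$

Define a decoding $\eta$ that maps $k_a\sigma,k_b\sigma,w_i\sigma$ to $a,b,\square_i$, maps $f(t_1,t_2,\dots)$ to $g(\eta t_1,\eta t_2)$, and maps every other term to $a$. By induction on terms, $\eta$ turns substitution for the $w_i\sigma$ into substitution for the holes. Assign $\eta(z\sigma)$ to each first-order variable $z$, and $\eta(x_X\sigma)$ to each $X$. Applying $\eta$ to (3) and to the conclusions of the implications of type 3 shows that this is a solution.

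Suppose now that all symbols have arity at most one. Every term has the form $\omega(r)$, where $\omega$ is a word of unary symbols and the *root* $r$ is a variable or a constant. Guess the root of $x\sigma$ for each variable $x$, and treat its word as an unknown.

For each $i$, simulate the unification of $B_i\sigma$ one equation at a time. An equation $\omega(r)\simeq\omega'(r')$ is handled as follows.

- If $r=r'$, record the word equation $\omega=\omega'$.
- If $r$ and $r'$ are distinct constants, fail.
- Otherwise, choose one of the two roots that is a variable, say $r'$. Record $\omega=\omega'u$ for a fresh unknown $u$, and substitute $u(r)$ for $r'$ in the copies of $B_i\sigma$ and $C_i\sigma$.

Finally, require that the two sides of each equation of $C_i\sigma$ have the same root and equal words.

These are exactly the possible steps of unification. So an answer exists iff some sequence of choices produces a solvable system of word equations. The system has polynomial size, and solvability of word equations is in PSPACE (Plandowski 2004). ∎

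## 8 Conclusion and Discussion

For decidable theories with quantifier elimination, we have found exactly when abduction stays effective without a finite list of abducible terms. For real arithmetic, linear or not, the relevant function values can be bounded in advance, and quantified implicates cause no further difficulty. For integer arithmetic and for arrays, no complete procedure can terminate on all inputs, whatever calculus it uses. In these theories some restriction on the hypotheses, such as the one imposed by Echenim and Peltier, is unavoidable.

Our inputs are ground, so quantified axioms enter only through the background theory. Our procedure relies on quantifier elimination and is not a saturation calculus. It would be useful to have a calculus that discovers the blocking sets of Lemma 9 during proof search.

Three questions remain open here. Theorem 21 uses array elements as indices, and does not settle the case of disjoint index and element sorts without free functions. The exact complexity for RCF lies between the two bounds of Theorem 20. Finally, the proof of Theorem 22 depends on the occurs check, and does not apply to rational trees.

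## A Proof of Lemma 8

The proof is by induction on $|J|$, for all formulæ $\zeta$ at once. If $J=\emptyset$, only the empty set of assignments can be blocked, and $N=0$ works.

Otherwise, pick $k\in J$ and let $J'=J\setminus\{k\}$. For a tuple $\bar d$, let $X_{\bar d}=\{s\in X\mid s(\bar u_k)=\bar d\}$. Call $\bar d$ *heavy* if no finite set blocks $X_{\bar d}$ on $J'$.

Apply the induction hypothesis to $\zeta\wedge\bar u_k\simeq\bar z'$, and let $N_1$ be the resulting bound. Then $\bar d$ is heavy iff $X_{\bar d}$ is not blocked on $J'$ by any set with at most $N_1$ pairs for each index. This condition is expressed by a $\Sigma$-formula $\kappa(\bar d,\bar b)$.

Let $N_2$ bound the finite fibers of $\kappa$. Let $N_3$ be given by the induction hypothesis for $\zeta\wedge\neg\kappa(\bar u_k,\bar z)$ and $J'$. We show that $N=N_2+N_3$ works.

Let $P$ be a finite set that blocks $X$ on $J$, and let $P'$ consist of its pairs with index in $J'$. If $(k,\bar d)\notin P$, then $P'$ blocks $X_{\bar d}$ on $J'$, so $\bar d$ is not heavy. Hence there are finitely many heavy tuples. There are thus at most $N_2$ of them, and their components are algebraic over $\bar b$.

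Let $Y$ be the set of $s\in X$ such that $s(\bar u_k)$ is not heavy. For each of the finitely many non-heavy $\bar d$ with $(k,\bar d)\in P$, choose a finite set that blocks $X_{\bar d}$ on $J'$. Together with $P'$, these sets block $Y$ on $J'$. By the induction hypothesis, $Y$ is blocked on $J'$ by at most $N_3$ pairs whose tuples are algebraic over $\bar b$. Adding the pairs $(k,\bar d)$ with $\bar d$ heavy gives the required set.

If the bounds on fibers are computable, so are $N_1$, $\kappa$, $N_2$ and $N_3$. ∎

## B Proof of Lemma 19

Since $B=(N+1)^m$, it suffices to bound $N$. The proof of Lemma 9 uses only the size of the blocking sets, so algebraicity plays no role here.

For any fixed number $M$, the statement "for all parameters, if $M$ pairs block $X$, then $N$ pairs do" is first-order. Both theories are complete, so we may work over $\mathbb R$. We treat linear formulæ as polynomial ones.

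Fixing the values of the Boolean variables splits $X$ into exponentially many parts, which can be blocked separately. We may therefore assume that $X\subseteq\mathbb R^n$. It is defined by polynomially many polynomials of polynomial degree, with real coefficients, and $n$ is polynomial in $|\chi|$.

For $k\in J$, let $L_k$ be the set of tuples $\bar d$ such that $\bar u_k$ is constantly equal to $\bar d$ on some non-empty relatively open subset of $X$. Distinct tuples correspond to disjoint open subsets, so $L_k$ is countable.

Each coordinate projection of $L_k$ is defined by a formula with two quantifier blocks and $O(n)$ variables. It says that there are a point of $X$ and a radius such that all points of $X$ within that radius give $\bar u_k$ the same value. By the bounds of Renegar (1992) for a fixed number of blocks, this projection has a quantifier-free definition by $2^{|\chi|^{O(1)}}$ univariate polynomials of degree $2^{|\chi|^{O(1)}}$, whatever the coefficients. The projection contains no interval, so it consists of roots of those polynomials that are non-zero. Taking the product over the coordinates gives $|L_k|\le2^{|\chi|^{O(1)}}$.

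Now let $P$ be a finite blocking set that is minimal for inclusion, and let $(k,\bar d)\in P$. Some $s\in X$ is blocked by no other pair of $P$. The other pairs define finitely many closed sets, so a neighbourhood of $s$ avoids all of them. Every point of $X$ in this neighbourhood must be blocked by $(k,\bar d)$, and hence $\bar d\in L_k$. Therefore
$$|P|\le\sum_{k\in J}|L_k|\le2^{|\chi|^{O(1)}}.\qquad∎$$
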